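\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Nonlinear stability of charged AdS black holes\\ against spherical clouds of massless fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A charged Dirac field can violate the stability bound of the AdS$_2$ throat of a cold AdS$_4$ Reissner-Nordstr\"om black hole. A numerical search by Dias, Masachs, Papadoulaki and Rodgers found no growing linear mode, but left open whether nonlinear effects might produce a fermionic condensate. We prove that every non-extremal black hole of this family is nonlinearly asymptotically stable in the spherically symmetric Einstein-Maxwell-Dirac theory with massless classical spinors. This holds for every fermion charge and for both the standard and the alternative quantization. The cloud may contain any finite number of multiplets of arbitrary angular momenta. In a suitably weighted norm, the allowed size of the perturbation and a logarithmic decay estimate are independent of this content and of the charge. Each multiplet decays exponentially. At the linear level we find the optimal damping bound that is uniform in the charge and in the reflective boundary condition. Vacuum polarization is not included.
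\end{abstract}

\section{Introduction}

Charged scalar fields destabilize cold Reissner-Nordstr\"om black holes in anti-de Sitter space (AdS-RN). When the effective mass of the scalar in the near-horizon AdS$_2$ region lies below the Breitenlohner-Freedman bound, a growing mode appears at a small but nonzero temperature \cite{Gubser,FLMV,Zheng}. Dirac fields have an AdS$_2$ bound of their own. In units of the AdS radius, a massless fermion of charge $q$ and angular momentum $\ell=\lambda-\frac12$ violates it, for an extremal hole of radius $r_+$, when
\begin{equation}\label{bound}
2q^2r_+^2(1+3r_+^2)>\lambda^2(1+6r_+^2).
\end{equation}
This led Dias, Masachs, Papadoulaki and Rodgers \cite{DMPR} to scan numerically the quasinormal frequencies of the massless $\ell=\frac12$ field on global AdS$_4$-RN. They found long-lived modes but no growing ones (see also \cite{WHJ}, and \cite{FLMV} for planar holes). They then asked whether the violation might instead signal a \emph{nonlinear} instability towards a black hole with fermionic hair, and pointed to a semiclassical treatment of many fermions as the setting in which to look for it.

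A good deal is known about the linear problem. Exponential growth is excluded by the conservation of the positive Dirac norm, and there are no normalizable time-periodic solutions outside non-extremal holes \cite{BC,WZ}. For massive fields on Schwarzschild-AdS, Idelon-Riton proved asymptotic completeness and showed that uniform local decay is at best logarithmic, because large angular momenta are trapped near the boundary \cite{IR1,IR2}. Such slow decay does not by itself give nonlinear stability. For nonlinear scalar waves on Schwarzschild-AdS, it is in fact a source of weak turbulence \cite{KM}.

The closest nonlinear results that we know of are the following. Finster, Smoller and Yau ruled out static Dirac hair on asymptotically flat charged black holes \cite{FSY}. Holzegel and Smulevici proved that Schwarzschild-AdS is stable in the spherically symmetric Einstein-Klein-Gordon system \cite{HS1}. Recently, Tresoldi proved the stability of Schwarzschild in the spherically symmetric Einstein-massless Dirac system \cite{Tresoldi}. None of these covers charged fermions in AdS, where the cloud is confined and the bound can be violated.

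Here we treat that case, with full backreaction on the metric and on the Maxwell field. The matter is a spherically symmetric collection of classical massless Dirac multiplets. This is the mean-field description of many fermions used in \cite{FSY}, in which the Dirac sea is omitted. We obtain two results.

The first (Theorem~\ref{thm:lin}) is a sharp damping bound. For every $q$ and every reflective boundary phase, the quasinormal frequencies with angular number $\lambda$ obey $\Im\omega\le-\gamma_\lambda<0$. Here $\gamma_\lambda$ is the damping rate of a particular purely imaginary mode of the \emph{neutral} field. The same bound on the decay rate holds in an arbitrary time-dependent radial electric field.

The second (Theorem~\ref{thm:nl}) is our main result. Small clouds on any non-extremal AdS-RN black hole evolve for all time and are absorbed, and the exterior converges to AdS-RN. This holds whether or not \eqref{bound} is satisfied, and the constants do not depend on how many multiplets are present or on their angular momenta. Within this theory, the answer to the question of \cite{DMPR} is therefore negative for small perturbations.

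The proof uses several established tools: the nested form of Einstein's equations on null cones \cite{Chr,CY}, the redshift estimate \cite{DR}, and the passage from rates that are exponentially small in $\ell$ to logarithmic decay \cite{Burq,HS2}. The combination of redshift and multiplier estimates in a bootstrap follows the strategy of \cite{HS1}. Two further ingredients are specific to our problem. Each multiplet has its own positive conserved current in the dynamical spacetime, and a suitable weighting of that current gives decay without any reference to the electric field.

The paper is organized as follows. Section~\ref{sec:setup} derives the equations. Section~\ref{sec:lin} proves the weighted estimate and applies it on a fixed background. Section~\ref{sec:nl} treats the coupled system, and section~\ref{sec:disc} discusses the scope of the results. Two appendices contain the propagation of the constraints and the local existence theory.

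\section{Charged AdS black holes and the Einstein-Maxwell-Dirac system}\label{sec:setup}

\subsection{AdS-RN in ingoing coordinates}

We set $L=8\pi G=1$ and use the bosonic Lagrangian $\frac12(R+6)-\frac14F^2$, so that charges are normalized as in \cite{DMPR}. With $z=1/r$ and advanced time $v$, the AdS-RN solution is
\begin{equation}\label{RN}
\dd s^2=\frac{-B_0\,\dd v^2-2\,\dd v\,\dd z+\dd\Omega^2}{z^2},\qquad A=-Qz\,\dd v,\qquad B_0=1+z^2-2Mz^3+\tfrac12Q^2z^4 .
\end{equation}
The conformal boundary is at $z=0$. The horizon $z_+=1/r_+$ is the first positive zero of $B_0$. Throughout, the hole is \emph{non-extremal}: $\kappa\equiv-\frac12B_0'(z_+)=2\pi T>0$. The function
\begin{equation}
\rho(z)=\int_z^{z_+}\frac{\dd z'}{\sqrt{B_0(z')}}
\end{equation}
is then finite on $[0,z_+]$.

\subsection{Dirac multiplets and their backreaction}

For dynamical spherically symmetric fields we use the gauge
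\begin{equation}\label{ansatz}
\dd s^2=\frac{-e^{2\beta}\left(B\,\dd v^2+2\,\dd v\,\dd z\right)+\dd\Omega^2}{z^2},\qquad A=a\,\dd v,
\end{equation}
where $\beta,B,a$ depend on $(v,z)$. We write $D_v=\partial_v-iqa$, and a prime denotes $\partial_z$.

The massless Dirac action is Weyl invariant, and $z^2\dd s^2$ is the product of a two-dimensional metric and the unit sphere. The Dirac operator of the sphere has eigenvalues $\pm\lambda$, with $\lambda=1,2,\dots$, each of multiplicity $2\lambda$. Each eigenspinor thus gives a two-dimensional Dirac field of mass $\lambda$.

A \emph{multiplet} consists of $2\lambda$ spinor fields that share one two-dimensional wavefunction and whose angular parts form an orthonormal basis of an eigenspace. Its total current and stress tensor are rotationally invariant \cite{FSY}. We take $N$ multiplets with arbitrary angular numbers $\lambda_1,\dots,\lambda_N$, repetitions being allowed.

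Let $\chi_j$ and $\varphi_j$ be the outgoing and ingoing components in the null frame $(2\partial_v-B\partial_z,\,-\partial_z)$. After absorbing Weyl factors and constant weights in these components, the Dirac action per unit solid angle is
\begin{equation}\label{action}
\sum_j\int\dd v\,\dd z\,\Im\Big[-\bar\chi_j(2D_v-B\partial_z)\chi_j-\bar\varphi_j\varphi_j'+2\lambda_je^\beta\bar\chi_j\varphi_j\Big].
\end{equation}
The sign of the angular eigenvalue has been absorbed in $\varphi_j$. The Dirac equations are
\begin{equation}\label{dirac}
2D_v\chi_j-B\chi_j'-\tfrac12B'\chi_j=\lambda_je^\beta\varphi_j,\qquad \varphi_j'=-\lambda_je^\beta\chi_j .
\end{equation}
For each $j$ separately they imply
\begin{equation}\label{current}
2\partial_v|\chi_j|^2+\partial_z\big(|\varphi_j|^2-B|\chi_j|^2\big)=0 .
\end{equation}
In terms of the enclosed charge $\cQ=-e^{-2\beta}a'$, Maxwell's equations are
\begin{equation}\label{maxwell}
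\cQ'=-2q\sum_j|\chi_j|^2,\qquad \partial_v\cQ=q\sum_j\big(|\varphi_j|^2-B|\chi_j|^2\big).
\end{equation}
Two of Einstein's equations, derived in appendix~\ref{app:A}, are
\begin{align}
\beta'&=\tfrac12z^3s,\qquad s\equiv\sum_j\Im(\bar\chi_j\chi_j'),\label{E1}\\
(z^{-3}B)'&=-e^{2\beta}\Big(\frac3{z^4}+\frac1{z^2}-\frac{\cQ^2}2\Big)-e^\beta\sum_j\lambda_j\Im(\bar\chi_j\varphi_j).\label{E2}
\end{align}

\subsection{Boundary conditions and initial data}

At the conformal boundary we impose
\begin{equation}\label{bc}
\varphi_j=e^{i\theta_j}\chi_j,\quad \beta=a=0,\quad \cQ=Q\quad\text{at }z=0,\qquad B=1+z^2-2Mz^3+O(z^4).
\end{equation}
The $\theta_j$ are arbitrary real constants. On the background \eqref{RN}, the radial functions $(R_1,R_2)$ of \cite{DMPR} equal $(\sqrt{B_0}\,\chi,\varphi)$ up to a common factor. The standard and alternative quantizations are then $\theta=\pi/2$ and $\theta=-\pi/2$. The other phases also have zero flux, and $\theta=0,\pi$ are analogous to the Lorentz-violating conditions of \cite{LT}. The constants $M$ and $Q$ are the \emph{total} mass and charge of hole and cloud, and $B_0$ will always be built from them.

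With \eqref{bc}, every other field is determined by $\chi=(\chi_1,\dots,\chi_N)$ on the same cone $v=\text{const}$:
\begin{equation}\label{nested}
\begin{gathered}
\beta=\frac{z^4}2\int_0^1t^3s(tz)\,\dd t,\qquad
\varphi_j=e^{i\theta_j}\chi_j(v,0)-\lambda_j\int_0^ze^\beta\chi_j,\\
\cQ=Q-2q\sum_j\int_0^z|\chi_j|^2,\qquad a=-\int_0^ze^{2\beta}\cQ,\qquad B=B_0-z^3\int_0^zY,
\end{gathered}
\end{equation}
where
\begin{equation}\label{Y}
Y=(e^{2\beta}-1)\Big(\frac3{z^4}+\frac1{z^2}\Big)-\frac{e^{2\beta}\cQ^2-Q^2}2+e^\beta\sum_j\lambda_j\Im(\bar\chi_j\varphi_j).
\end{equation}
The first equation in \eqref{dirac} is therefore a closed evolution equation for $\chi$. Its smooth solutions solve all the remaining field equations (appendix~\ref{app:A}). The free initial data are $M$, $Q$ and smooth functions $\chi_j(0,z)$ on an interval $[0,z_0]$ that extends slightly inside the horizon.

\section{Dirac fields on the AdS-RN background and their damping}\label{sec:lin}

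\subsection{A weighted flux estimate}

We formulate the basic estimate so that it also applies to a moving horizon. On $0\le x\le1$, consider
\begin{equation}\label{model}
\big(2\partial_v-2iV-P\partial_x-\tfrac12P_x\big)\chi=\lambda W\varphi,\qquad \varphi_x=-\lambda W\chi,
\end{equation}
with smooth real coefficients $V,P,W$ depending on $(v,x)$. We assume $P(v,1)=0$, and $|\varphi|^2=P|\chi|^2$ at $x=0$.

Let $P_*(x)$ and $W_*(x)$ be smooth comparison functions on $[0,1]$. We require $W_*>0$, $P_*>0$ for $x<1$, $P_*(1)=0$ and $\partial_xP_*(1)=-2\kappa_*<0$. Define
\[
w=W_*\sqrt{P_*},\qquad \rho_*(x)=\int_x^1\frac{W_*}{\sqrt{P_*}},\qquad y(x)=\int_0^x\frac1{P_*}.
\]
We call a positive function $\eta\in C^1[0,1)$ a \emph{barrier of rate $\gamma$} if
\begin{equation}\label{barrier}
-P_*\eta_x\ge\lambda w+\gamma\sinh2\eta .
\end{equation}

\begin{lemma}\label{lem:flux}
Suppose that $P\ge P_*$ and $|W|\le W_*$ for $v\ge v_0$, and that there is a barrier of rate $\gamma$ with $0<\gamma<\kappa_*/2$. Then, for any $V$, every smooth solution of \eqref{model} obeys
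\begin{equation}\label{fluxdecay}
\int_0^1|\chi(v)|^2\dd x\le I\,e^{-2\gamma(v-v_0)}\sup_x|\chi(v_0)|^2,\qquad I=\int_0^1e^{2\gamma y}\coth(\lambda\rho_*)\,\dd x<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Introduce the weights
\[
\alpha=e^{2\gamma y}\coth\eta,\qquad \sigma=e^{2\gamma y}\tanh\eta .
\]
Integrating \eqref{barrier} gives $\eta\ge\lambda\rho_*$. Hence
\[
1\le\alpha\le e^{2\gamma y}\coth(\lambda\rho_*)=O\big((1-x)^{-1/2-\gamma/\kappa_*}\big).
\]
So $I$ is finite, and $\alpha P\to0$ as $x\to1$.

The potential $V$ drops out of the equations for $|\chi|^2$ and $|\varphi|^2$. Multiplying these by $\alpha$ and $\sigma$ and adding them gives
\begin{equation}\label{identity}
2\partial_v(\alpha|\chi|^2)+\partial_x\big(\sigma|\varphi|^2-\alpha P|\chi|^2\big)
+\Big[\alpha_xP|\chi|^2-\sigma_x|\varphi|^2-2\lambda W(\alpha-\sigma)\Re(\bar\chi\varphi)\Big]=0 .
\end{equation}
Differentiating the weights and using \eqref{barrier}, we find
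\begin{align*}
P_*\alpha_x-4\gamma\alpha&=\frac{e^{2\gamma y}(-P_*\eta_x-\gamma\sinh2\eta)}{\sinh^2\eta}\ge\frac{\lambda we^{2\gamma y}}{\sinh^2\eta},\\
-P_*\sigma_x&=\frac{e^{2\gamma y}(-P_*\eta_x-\gamma\sinh2\eta)}{\cosh^2\eta}\ge\frac{\lambda we^{2\gamma y}}{\cosh^2\eta}.
\end{align*}
In particular $\alpha_x>0$, so $P\alpha_x\ge P_*\alpha_x$. Since $\alpha-\sigma=e^{2\gamma y}/(\sinh\eta\cosh\eta)$, it follows that
\[
(P\alpha_x-4\gamma\alpha)(-\sigma_x)\ge\lambda^2W^2(\alpha-\sigma)^2 .
\]
The square bracket in \eqref{identity} is therefore at least $4\gamma\alpha|\chi|^2$.

Now integrate \eqref{identity} over $x$. The boundary $x=0$ contributes $(\alpha-\sigma)|\varphi|^2\ge0$. At $x=1$, the term $\sigma|\varphi|^2$ is non-negative and the term $\alpha P|\chi|^2$ vanishes. We conclude that
\[
\frac{\dd}{\dd v}\int_0^1\alpha|\chi|^2\le-2\gamma\int_0^1\alpha|\chi|^2,
\]
which gives \eqref{fluxdecay}.
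\end{proof}

\subsection{The slowest quasinormal mode}\label{sec:slow}

On the fixed geometry $\beta=0$, $B=B_0$, set $x=z/z_+$ and rescale $\chi$ by $\sqrt{z_+}$. Then \eqref{dirac} takes the form \eqref{model} with
\[
P_0(x)=B_0(xz_+)/z_+,\qquad W_0=\sqrt{z_+}\,.
\]
For the comparison pair $(P_0,W_0)$ we have $\kappa_*=\kappa$ and $\rho_*=\rho$, and \eqref{barrier} reads
\begin{equation}\label{barrier0}
-B_0\eta'\ge\lambda\sqrt{B_0}+\gamma\sinh2\eta .
\end{equation}
A quasinormal mode is a nonzero solution $e^{-i\omega v}(\chi(z),\varphi(z))$ that is smooth on $[0,z_+]$ and obeys the boundary condition.

We construct barriers from the neutral field. For $q=0$ and $\omega=-i\gamma$, with $0\le\gamma\le\kappa/2$, the equations are
\begin{equation}\label{neutral}
B_0\chi'+\big(\tfrac12B_0'+2\gamma\big)\chi+\lambda\varphi=0,\qquad\varphi'=-\lambda\chi .
\end{equation}
The Frobenius exponents at $z_+$ are $0$ and $\gamma/\kappa-\frac12\le0$. There is thus a unique analytic solution with $\chi(z_+)=1$ and $\varphi(z_+)=(\kappa-2\gamma)/\lambda$, and it depends continuously on $\gamma$.

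The function $R=\sqrt{B_0}\,\chi$ obeys $-B_0R'=2\gamma R+\lambda\sqrt{B_0}\,\varphi$. Hence $R$ and $\varphi$ are positive for $z<z_+$ and increase towards the boundary. Their ratio $\zeta=R/\varphi$ satisfies
\begin{equation}\label{riccati}
-B_0\zeta'=2\gamma\zeta+\lambda\sqrt{B_0}\,(1-\zeta^2).
\end{equation}
For $\gamma>0$ this shows that once $\zeta$ reaches $1$, it exceeds $1$ at all smaller $z$.

At $\gamma=0$ we have $\zeta=\tanh\lambda\rho$, so $\zeta(0)<1$. At $\gamma=\kappa/2$, $\zeta$ diverges at the horizon, so $\zeta(0)>1$. By continuity we may define
\begin{equation}
\gamma_\lambda=\text{the smallest }\gamma\in(0,\kappa/2)\text{ for which }\zeta(0)=1 .
\end{equation}
For $0<\gamma<\gamma_\lambda$ we have $\zeta<1$ on all of $[0,z_+]$. By \eqref{riccati}, $\eta=\operatorname{artanh}\zeta$ is then a \emph{bounded} barrier of rate $\gamma$, with equality in \eqref{barrier0}.

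\begin{theorem}\label{thm:lin}
Fix a non-extremal AdS-RN geometry and an integer $\lambda\ge1$.
\begin{enumerate}
\item[(i)] For any $q$, any $\theta$ and any smooth real potential $a(v,z)$, every smooth solution of \eqref{dirac} with $\varphi=e^{i\theta}\chi$ at $z=0$ obeys $\|\chi(v)\|_{L^2(0,z_+)}=O(e^{-\gamma v})$ for all $\gamma<\gamma_\lambda$. In particular, every quasinormal frequency obeys
\[
\Im\omega\le-\gamma_\lambda .
\]
\item[(ii)] The bound is attained: $\omega=-i\gamma_\lambda$ is a quasinormal frequency for $q=\theta=0$.
\item[(iii)] We have $\gamma_\lambda<\pi T$ and, for every $\tau>0$,
\begin{equation}\label{twosided}
\tau\inf_{0\le z<z_+}\frac{\sqrt{B_0}}{\sinh\big(2(\lambda+\tau)\rho\big)}\;\le\;\gamma_\lambda\;\le\;\left(2\int_0^{z_+}\frac{\sinh2\lambda\rho}{B_0}\,\dd z\right)^{-1}.
\end{equation}
Consequently $\log\gamma_\lambda=-2\lambda\rho(0)+o(\lambda)$ as $\lambda\to\infty$.
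\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma~\ref{lem:flux} applied with the barriers just constructed. Part (ii) holds because $\zeta(0)=1$ is the boundary condition with $\theta=0$.

For the lower bound in (iii), let $\gamma$ be the left side of \eqref{twosided}. Since $\sqrt{B_0}/\rho\to\kappa$ at the horizon, $0<\gamma<\kappa/2$. The function $\eta=(\lambda+\tau)\rho$ is a barrier of this rate. Applying Lemma~\ref{lem:flux} to the mode in (ii) gives $\gamma\le\gamma_\lambda$.

For the upper bound, take $\gamma=\gamma_\lambda$ and set $u=(1-\zeta)/(1+\zeta)$. By \eqref{riccati},
\[
B_0\big(ue^{2\lambda\rho}\big)'=\gamma_\lambda e^{2\lambda\rho}(1-u^2).
\]
The function $ue^{2\lambda\rho}$ therefore increases from $0$ at the boundary to $1$ at the horizon. Thus $u\le e^{-2\lambda\rho}$, and the right side is at least $2\gamma_\lambda\sinh2\lambda\rho$. Dividing by $B_0$ and integrating gives the claim. With $\tau=1$, both sides of \eqref{twosided} equal $e^{-2\lambda\rho(0)+o(\lambda)}$.
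\end{proof}

For scalars, increasing $q$ drives a mode across the real axis. For the Dirac field, no mode comes closer to the axis than $\gamma_\lambda$. Moreover, the potential in (i) may be the one generated by the fermions themselves. So in the probe limit, where the metric is frozen but the Maxwell field is dynamical, there is no spherical condensate of \emph{any} amplitude.

\section{Nonlinear stability of the AdS-RN black hole}\label{sec:nl}

\subsection{Setup of the problem}

Fix non-extremal parameters $(M,Q)$. Since $-B_0'(z_+)=2\kappa$, and $B_0>0$ for $z<z_+$, we can choose $K>0$ with $\frac12KB_0-B_0'>\kappa$ on $[0,z_+]$. Next choose $z_1<z_+<z_0$ so close to $z_+$ that this inequality persists on $[0,z_0]$, and that $-B_0'>\kappa$ on $[z_1,z_0]$. There is then a $\delta_0>0$ such that $\|B-B_0\|_{C^1[0,z_0]}\le\delta_0$ implies
\begin{equation}\label{geom}
\begin{aligned}
\tfrac12KB-B'&\ge\kappa\ \text{ on }[0,z_0],&\qquad -B'&\ge\kappa\ \text{ on }[z_1,z_0],\\
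B\ge\tfrac12B_0&>0\ \text{ on }[0,z_1],&\qquad B(v,z_0)&\le\tfrac12B_0(z_0)<0 .
\end{aligned}
\end{equation}
The surface $z=z_0$ is then spacelike and needs no boundary condition.

We take norms over $[0,Z]$, where $z_1\le Z\le z_0$, and write $\|\cdot\|$ for the $L^2$ norm. Define
\begin{equation}\label{norms}
\begin{gathered}
n_j=\lambda_j^2+|q|,\qquad \|\chi_j\|_*^2=\|\chi_j'\|^2+n_j^2\|\chi_j\|^2,\\
\cN^2=\sum_j\|\chi_j\|_*^2,\qquad \cL^2=\sum_j\|\chi_j\|^2,\qquad\cD=\sum_j\|\chi_j\|_\infty\|\chi_j\|_* .
\end{gathered}
\end{equation}
In this section, $C,c,b$ denote positive constants that depend \emph{only} on $(M,Q)$. They are independent of $N$, $\lambda_j$, $\theta_j$, $q$ and $Z$. The inequality $\|\chi_j\|_\infty^2\le Z^{-1}\|\chi_j\|^2+2\|\chi_j\|\|\chi_j'\|$ and H\"older's inequality give
\begin{equation}\label{agmon}
\|\chi_j\|_\infty\le C\|\chi_j\|^{1/2}\|\chi_j\|_*^{1/2},\qquad \cD\le C\cL^{1/2}\cN^{3/2}\le C\cN^2 .
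\end{equation}

\begin{lemma}\label{lem:metric}
If $\cN\le1$, the fields \eqref{nested} obey
\begin{gather}
\|\beta\|_{H^1}+\|\cQ-Q\|_{H^1}+\|B-B_0\|_{C^1}\le C\cD,\qquad \|B-B_0\|_{H^2}\le C\cN^2,\label{metricest}\\
\lambda_j\|\varphi_j\|_\infty\le C\big(n_j\|\chi_j\|\big)^{1/2}\|\chi_j\|_*^{1/2},\qquad\lambda_j\|\varphi_j'\|\le Cn_j\|\chi_j\| .\label{phiest}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|s\|\le\cD$. Minkowski's inequality in the formula for $\beta$ gives $\|\beta/z^4\|\le C\cD$. Together with
\begin{equation}\label{betaz}
\beta'=\tfrac12z^3s,\qquad(\beta/z)'=\tfrac12z^2s-z^2(\beta/z^4),
\end{equation}
this bounds $\beta$ and $\beta/z$ in $H^1$ by $C\cD$. Next, $\|\cQ'\|\le2|q|\sum_j\|\chi_j\|_\infty\|\chi_j\|\le2\cD$.

The formula for $\varphi_j$ gives $\lambda_j\|\varphi_j\|_\infty\le\lambda_j\|\chi_j\|_\infty+C\lambda_j^2\|\chi_j\|$. With \eqref{agmon} and \eqref{dirac}, this proves \eqref{phiest}. In particular $\lambda_j\|\varphi_j\|_{H^1}\le C\|\chi_j\|_*$. The last term of \eqref{Y} is therefore bounded by $C\cD$ in $L^\infty$ and by $C\cN^2$ in $H^1$.

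Altogether, $\|Y\|+\|z^3Y\|_\infty\le C\cD$ and $\|z^3Y\|_{H^1}\le C\cN^2$. The bounds on $B$ follow from $(B-B_0)'=-3z^2\int_0^zY-z^3Y$.
\end{proof}

Fix $\delta\le1$, depending only on $(M,Q)$, so small that $\cN\le\delta$ on $[0,z_0]$ implies \eqref{geom}.

\subsection{Global existence}\label{sec:global}

Consider a smooth solution on a time interval on which $\cN\le\delta$. Integrating \eqref{current} over $[0,z_0]$ and using \eqref{bc}, we obtain
\begin{equation}\label{mono}
2\frac{\dd}{\dd v}\|\chi_j\|^2=-\big(|\varphi_j|^2-B|\chi_j|^2\big)_{z=z_0}\le0 .
\end{equation}
This is exact, and it holds for each multiplet separately. The fermions may exchange energy through the metric and the electric field, but they cannot transfer norm to higher angular momenta.

To control the derivative $u_j=\chi_j'$, we differentiate \eqref{dirac}:
\begin{gather*}
2D_vu_j-Bu_j'-\tfrac32B'u_j=G_j,\\
G_j=\tfrac12B''\chi_j-2iqe^{2\beta}\cQ\chi_j+\lambda_j\beta'e^\beta\varphi_j-\lambda_j^2e^{2\beta}\chi_j .
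\end{gather*}
We estimate $B''$ and $\beta'$ in $L^2$, and the factors that multiply them in $L^\infty$. Lemma~\ref{lem:metric} and \eqref{agmon} then give
\[
\|G_j\|\le C\big(n_j\|\chi_j\|\big)^{1/2}\|\chi_j\|_*^{1/2}.
\]
Multiplying the equation by $e^{Kz}\bar u_j$ and taking the real part yields
\[
\partial_v\big(e^{Kz}|u_j|^2\big)-\tfrac12\partial_z\big(e^{Kz}B|u_j|^2\big)+\big(\tfrac12KB-B'\big)e^{Kz}|u_j|^2=e^{Kz}\Re(\bar u_jG_j).
\]
Integrate this over $[0,Z(v)]$, where $Z(v)\in[z_1,z_0]$ is any curve with $2\dot Z+B(v,Z)\le0$. Both boundary terms have a favourable sign. For $U_j=\int_0^Ze^{Kz}|u_j|^2$ we find, using \eqref{geom},
\[
\dot U_j+\kappa U_j\le C\big(n_j\|\chi_j\|\big)^{1/2}\|\chi_j\|_*^{3/2}.
\]
Young's inequality turns this into the redshift estimate
\begin{equation}\label{redshift}
\dot U_j+\tfrac12\kappa\,U_j\le Cn_j^2\|\chi_j\|^2 .
\end{equation}

For $Z=z_0$, \eqref{mono} and \eqref{redshift} imply
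\begin{equation}\label{orbital}
\|\chi_j(v)\|_*\le C_0\|\chi_j(0)\|_*\qquad\text{for every }j,
\end{equation}
with $C_0\ge1$ depending only on $(M,Q)$.

Suppose now that $\cN_0\equiv\cN(0)\le\delta/(2C_0)$. Then \eqref{orbital} improves the assumption $\cN\le\delta$ to $\cN\le\delta/2$. By continuity, this bound and \eqref{geom} hold for as long as the solution exists. These are the conditions for continuing the solution (appendix~\ref{app:B}), so it exists for all $v\ge0$.

\subsection{The event horizon}\label{sec:horizon}

Outgoing light rays obey $\dot z=-B/2$. By \eqref{geom}, they can cross $z_1$ only towards the boundary, and $z_0$ only away from it. Consider the rays that start in $[z_1,z_0]$ at $v=0$. Those that leave this strip through $z_1$, and those that leave through $z_0$, form two disjoint, non-empty, relatively open sets. Hence some ray $z_H(v)$ stays in the strip forever.

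This ray is unique, because two rays in the strip separate at least as fast as $e^{\kappa v/2}$. All rays with $z<z_H$ reach the boundary, so $z_H$ is the future event horizon. From now on, the label ``ext'' means that norms are taken over $[0,z_H(v)]$. We set
\[
\Delta(v)=\sup_{v'\ge v}\cD_{\rm ext}(v')\le C\cN_0^2 .
\]

The displacement $d=z_H-z_+$ obeys $\dot d=kd-\frac12e$. Here $k=-B_0(z_H)/(2d)\ge\kappa/2$, and $e=(B-B_0)(v,z_H)$. Since $d$ is bounded,
\begin{equation}\label{zH}
d(v)=\frac12\int_v^\infty e(v')\exp\Big(-\int_v^{v'}k\Big)\dd v',\qquad\text{so}\qquad|z_H(v)-z_+|\le C\Delta(v).
\end{equation}

Now set $x=z/z_H(v)$ and replace $\chi_j$ by $\sqrt{z_H}\,\chi_j$, which preserves the exterior $L^2$ norm. Using $2\dot z_H=-B(v,z_H)$, one finds that \eqref{dirac} becomes exactly \eqref{model}, with
\[
P=\frac{B(v,xz_H)-xB(v,z_H)}{z_H},\qquad W=e^\beta\sqrt{z_H},\qquad V=qa .
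\]
We have $P(v,1)=0$. Since $P(v,0)=1/z_H$, the condition $|\varphi_j|^2=P|\chi_j|^2$ also holds at $x=0$.

Lemma~\ref{lem:metric} and \eqref{zH} give $|\partial_x(P-P_0)|\le C\Delta$. Both $P$ and $P_0$ vanish at $x=1$, and $1-x\le CP_0$. Therefore
\begin{equation}\label{compare}
P\ge(1-C\Delta)P_0,\qquad 0<W\le(1+C\Delta)W_0 .
\end{equation}

\subsection{Decay of the cloud}\label{sec:decay}

\paragraph{A rate valid at all times.}
Take $\cN_0$ small enough that $C\Delta\le\frac12$ in \eqref{compare}. We can then apply Lemma~\ref{lem:flux} from $v_0=0$, with
\[
P_*=p(1-x),\qquad p=\frac12\inf_x\frac{P_0}{1-x},\qquad W_*=2W_0 .
\]
For this pair, $\kappa_*=p/2$, $\rho_*=\rho_1\sqrt{1-x}$ with $\rho_1=4W_0/\sqrt p$, and $w=p\rho_*/2$.

The function $\eta=2\lambda\rho_*$ satisfies \eqref{barrier} provided that $\gamma\le\lambda p\rho_*/(2\sinh4\lambda\rho_*)$ for all $x$. The right side decreases with $\rho_*$, so $\eta$ is a barrier of rate
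\[
\gamma=\frac{\lambda p\rho_1}{2\sinh4\lambda\rho_1},\qquad p\rho_1e^{-4\lambda\rho_1}\le\gamma<\frac p8 .
\]
The constant in \eqref{fluxdecay} obeys $I\le\int_0^1(1-x)^{-1/4}\coth\rho_*\,\dd x$, uniformly in $\lambda$. Hence
\begin{equation}\label{modedecay}
\|\chi_j(v)\|_{\rm ext}\le C\exp\big(-c\,e^{-b\lambda_j}v\big)\,\|\chi_j(0)\|_* .
\end{equation}

\paragraph{Summing over multiplets.}
If $\lambda_j\le\log(2+v)/(2b)$, the exponential in \eqref{modedecay} is at most $\exp(-cv/\sqrt{2+v})\le C/\log^2(2+v)$. For larger $\lambda_j$ we use \eqref{mono} instead, which gives $\|\chi_j(v)\|\le\lambda_j^{-2}\|\chi_j(0)\|_*$. In both cases,
\[
\|\chi_j(v)\|_{\rm ext}\le\frac{C\|\chi_j(0)\|_*}{\log^2(2+v)} .
\]
Summing the squares and using \eqref{agmon}, we obtain
\begin{equation}\label{logdecay}
\cL_{\rm ext}(v)\le\frac{C\cN_0}{\log^2(2+v)},\qquad\Delta(v)\le\frac{C\cN_0^2}{\log(2+v)} .
\end{equation}

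\paragraph{The asymptotic rate.}
Since $\Delta\to0$, we can recover the rate of Theorem~\ref{thm:lin}. Let $0<\gamma<\gamma'<\gamma_\lambda$, and let $\eta$ be the bounded barrier of rate $\gamma'$ from section~\ref{sec:slow}. Because $\eta$ is bounded, there is a $\tau>0$ such that, everywhere,
\[
\gamma\sinh\big(2(1+\tau)\eta\big)\le\gamma'\sinh2\eta .
\]
Choose $\nu>0$ with $(1-\nu)(1+\tau)\ge1+\nu$ and $\gamma<(1-\nu)\kappa/2$. Then $(1+\tau)\eta$ is a barrier of rate $\gamma$ for the pair $P_*=(1-\nu)P_0$, $W_*=(1+\nu)W_0$. By \eqref{compare}, this pair is admissible for all sufficiently large $v$. Lemma~\ref{lem:flux} now gives
\begin{equation}\label{sharp}
\|\chi_j(v)\|_{\rm ext}=O(e^{-\gamma v})\qquad\text{for every }\gamma<\gamma_{\lambda_j}.
\end{equation}
Finally, \eqref{redshift} with $Z=z_H$ shows that $\|\chi_j'\|_{\rm ext}$ decays exponentially as well. Since $N$ is finite, so does $\Delta$.

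\subsection{Main result}

We can now collect what has been proved.

\begin{theorem}\label{thm:nl}
Let $(M,Q)$ be the parameters of a non-extremal AdS$_4$-RN black hole. There are positive constants $\varepsilon,C,c,b$, depending only on $(M,Q)$, with the following property. Take any charge $q\in\mathbb R$ and any finite family of massless multiplets, with any angular numbers $\lambda_j$ and boundary phases $\theta_j$. Take smooth data on $v=0$, $0\le z\le z_0$, with total mass $M$, total charge $Q$ and
\[
\cN_0^2=\sum_j\int_0^{z_0}\Big(|\chi_j'|^2+(\lambda_j^2+|q|)^2|\chi_j|^2\Big)\dd z\le\varepsilon^2 .
\]
Then the following statements hold.
\begin{enumerate}
\item[(i)] The Einstein-Maxwell-Dirac system, in the gauge \eqref{ansatz} and with the boundary conditions \eqref{bc}, has a unique smooth solution on $[0,\infty)\times[0,z_0]$. It obeys $\|\chi_j(v)\|_*\le C\|\chi_j(0)\|_*$ for all $j$ and $v$.
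\item[(ii)] The spacetime has a regular future event horizon $z=z_H(v)$, and its exterior converges to AdS-RN with the parameters $(M,Q)$:
\[
|z_H-z_+|+\sup_{0\le z\le z_H}\Big(|\beta|+|B-B_0|+|B'-B_0'|+|\cQ-Q|\Big)\le\frac{C\cN_0^2}{\log(2+v)} .
\]
The norm of the cloud outside the horizon obeys $\cL_{\rm ext}\le C\cN_0/\log^2(2+v)$.
\item[(iii)] Each multiplet obeys \eqref{modedecay} at all times. Asymptotically, its exterior $L^2$ norm is $O(e^{-\gamma v})$ for every $\gamma<\gamma_{\lambda_j}$. For each fixed family of multiplets, the convergence in (ii) is exponential.
\end{enumerate}
\end{theorem}

Part (i) was proved in section~\ref{sec:global}. Part (ii) follows from \eqref{metricest}, \eqref{zH} and \eqref{logdecay}, and part (iii) from \eqref{modedecay} and \eqref{sharp}.

All our choices rested on strict inequalities for $B_0$. Hence $z_0$ and the constants can be kept fixed when $(M,Q)$ varies slightly. Theorem~\ref{thm:nl} thus also covers perturbations that change the mass and the charge, and it establishes the asymptotic stability of the non-extremal AdS-RN family.

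\section{Discussion and conclusions}\label{sec:disc}

The numerical evidence of \cite{DMPR} concerned linear modes of the massless field with $\ell=\frac12$. We have shown that stability holds for all angular momenta and all charges, and that it survives backreaction. A small spherical cloud falls entirely into the black hole, which ends up with the conserved total mass and charge. In particular, there is no static or time-periodic Dirac hair in the neighbourhood of AdS-RN described by Theorem~\ref{thm:nl}, at any $T>0$.

The proof explains why the AdS$_2$ bound plays no role. That bound compares the electric field with the effective mass of the fermion. In \eqref{current} and \eqref{identity}, however, the electric potential only rotates a phase, and it drops out. It enters \eqref{redshift} only through a lower-order term, which \eqref{mono} already controls. The conserved current of a charged scalar is not positive, so there is no counterpart of \eqref{mono} in that case.

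The rates in \eqref{modedecay} are exponentially small in $\lambda$, and this is what produces the logarithms in Theorem~\ref{thm:nl}. By Theorem~\ref{thm:lin}, this exponential dependence cannot be avoided in an estimate that covers all $q$ and $\theta$. We do not claim that $\gamma_\lambda$ is attained for the particular phases $\theta=\pm\pi/2$.

Our results have the following limits.
\begin{itemize}
\item \emph{Temperature.} The threshold $\varepsilon$ depends on the black hole, and we do not treat $T=0$. A restriction of this kind is to be expected, since classical Dirac test fields can push an extremal hole past extremality \cite{Toth}.
\item \emph{Mass and symmetry.} A fermion mass adds a term proportional to $1/z$ to \eqref{dirac}, which our estimates do not cover. We also assume that the total stress tensor and current are spherically symmetric.
\item \emph{The Dirac sea.} We have omitted vacuum polarization and pair creation, so the fully semiclassical question of \cite{DMPR} is not settled here. These effects are the ones expected to build an electron star when \eqref{bound} holds \cite{HPST,HT}.
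\end{itemize}
Theorem~\ref{thm:nl} shows that, for small spherical clouds of massless fermions at $T>0$, the classical nonlinear interactions do not produce such an instability.

\appendix

\section{The Einstein equations}\label{app:A}

Write the metric as $h_{ab}\dd x^a\dd x^b+r^2\dd\Omega^2$, with $a,b\in\{v,z\}$ and $r=1/z$. The Einstein tensor has the components
\[
G_{ab}=-\frac2r\nabla_a\nabla_br+h_{ab}\Big(\frac2r\Box r+\frac{|\nabla r|^2-1}{r^2}\Big).
\]
For \eqref{ansatz} this gives
\[
G_{zz}=-\frac{4\beta'}z,\qquad h^{ab}G_{ab}=-2z^2-2z^4e^{-2\beta}(z^{-3}B)',\qquad G^z{}_v=z\,\partial_v\big(e^{-2\beta}B\big).
\]
The Maxwell field contributes $-\frac12\cQ^2z^4h_{ab}$ to $T_{ab}$. The Dirac contribution follows from $\delta S=\frac12\int\sqrt{-g}\,T^{\mu\nu}\delta g_{\mu\nu}$, where $\sqrt{-g}=z^{-4}e^{2\beta}$ per unit solid angle. Varying $B$ and $\beta$ in \eqref{action} gives
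\[
T_{zz}=-2z^2s,\qquad h^{ab}T_{ab}=-\cQ^2z^4+2z^4e^{-\beta}\sum_j\lambda_j\Im(\bar\chi_j\varphi_j).
\]
Let $\cE_{\mu\nu}=G_{\mu\nu}-3g_{\mu\nu}-T_{\mu\nu}$. Then \eqref{E1} is the equation $\cE_{zz}=0$, and \eqref{E2} is $h^{ab}\cE_{ab}=0$.

Now take a smooth solution of \eqref{dirac} and \eqref{nested}. Differentiating the formula for $\cQ$ in $v$, and using \eqref{current} and \eqref{bc}, gives the second equation in \eqref{maxwell}. All the matter equations therefore hold, and $\nabla^\mu\cE_{\mu\nu}=0$.

Since $h^{vv}=0$, the two equations above imply $\cE_{vz}=0$. By spherical symmetry, only $\cE_{vv}$ and the angular trace $\cE_\Omega$ remain. The divergence identity reads
\[
r^{-2}\nabla^b(r^2\cE_{ab})=r^{-1}\cE_\Omega\,\partial_ar .
\]
Its left side is proportional to $\partial_av$, because $\nabla v$ is null and geodesic. Both sides must then vanish. This gives $\cE_\Omega=0$ and $\partial_z(r^2\cE_{vv})=0$.

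It remains to evaluate $r^2\cE_{vv}$ at the boundary. In two dimensions the canonical Dirac stress tensor is symmetric on shell, so $T^z{}_v$ can be read off from \eqref{action}. We obtain
\[
-r^2\cE_{vv}=\sqrt{-g}\,\cE^z{}_v=z^{-3}e^{2\beta}\partial_v\big(e^{-2\beta}B\big)-\sum_j\Im\big(\bar\varphi_jD_v\varphi_j-B\bar\chi_jD_v\chi_j\big).
\]
By \eqref{nested}, $\beta$ and $B-B_0$ are $z^4$ times smooth functions. The first term therefore vanishes at $z=0$. The sum vanishes there by \eqref{bc}. Hence $\cE_{\mu\nu}=0$ everywhere.

\section{Local existence and continuation}\label{app:B}

In this appendix the family of multiplets is fixed, and constants may depend on it. The norms are taken over $[0,z_0]$. We show that smooth data with $B(0,z_0)<0$ have a unique local smooth solution. We also show that the solution continues for as long as $\|\chi\|_{H^1}$ stays bounded and $B(v,z_0)$ stays below a negative constant.

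Write the evolution equation as
\begin{equation}\label{evol}
2\partial_v\chi-B[\chi]\,\chi'=S[\chi],\qquad S_j=\big(\tfrac12B'+2iqa\big)\chi_j+\lambda_je^\beta\varphi_j .
\end{equation}
We use the standard Moser estimates \cite{Taylor} for compositions with smooth functions and for products. In one dimension the latter give
\[
\big\|\partial^if\,\partial^lg\big\|\le C_k\big(\|f\|_{H^1}\|g\|_{H^k}+\|f\|_{H^k}\|g\|_{H^1}\big),\qquad i+l\le k,\quad k\ge1 .
\]

If $\chi\in H^k$, then $s\in H^{k-1}$. Minkowski's inequality in \eqref{nested} gives $\beta/z^4\in H^{k-1}$. By \eqref{betaz} and \eqref{nested}, the functions $\beta$, $\beta/z$, $\varphi_j$, $\cQ$ and $a$ lie in $H^k$. Hence $Y\in H^{k-1}$ and $z^3Y\in H^k$. In the product estimate for $Y$, we regard $\beta/z^4$ as the derivative of an $H^k$ function. Each step is linear in the highest norm, so
\begin{equation}\label{tame}
\|B'\|_{H^k}+\|S\|_{H^k}\le C_k\big(\|\chi\|_{H^1}\big)\big(1+\|\chi\|_{H^k}\big).
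\end{equation}
The same steps, applied to differences, show that $\chi\mapsto(B,S)$ is Lipschitz from bounded sets of $H^1$ into $H^2\times H^1$.

Suppose that $B$ and $S$ are given smooth functions with $B(v,0)=1$ and $B(v,z_0)<0$. Backward characteristics of \eqref{evol} then remain in $[0,z_0]$. The linear transport equation thus has a unique smooth solution, with no boundary condition. In the $H^k$ energy identity both boundary terms have a favourable sign. Each commutator term has at most $k$ derivatives, distributed over $B'$ and $\chi$. Therefore
\begin{equation}\label{transport}
\frac{\dd}{\dd v}\|\chi\|_{H^k}\le C_k\Big(\|B'\|_{H^1}\|\chi\|_{H^k}+\|B'\|_{H^k}\|\chi\|_{H^1}+\|S\|_{H^k}\Big).
\end{equation}

Define $\chi^{(n+1)}$ by solving this linear equation with the coefficients $B[\chi^{(n)}]$ and $S[\chi^{(n)}]$, starting from $\chi^{(0)}(v)=\chi(0)$. By \eqref{tame} and \eqref{transport}, the iterates are bounded in $H^2$ for a short time. The equation then gives $\|\chi^{(n)}(v)-\chi(0)\|_{H^1}\le Cv$. This keeps $B[\chi^{(n)}](v,z_0)$ negative for a time that depends only on $\|\chi(0)\|_{H^2}$ and on a lower bound for $-B(0,z_0)$.

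The difference of successive iterates obeys a transport equation with the source
\[
\big(B[\chi^{(n)}]-B[\chi^{(n-1)}]\big)\,\partial_z\chi^{(n)}+S[\chi^{(n)}]-S[\chi^{(n-1)}] .
\]
Its $H^1$ norm is at most $C\|\chi^{(n)}-\chi^{(n-1)}\|_{H^1}$. By \eqref{transport} with $k=1$, the iteration contracts in $H^1$ on a short interval. The same estimate gives uniqueness.

Finally, once the $H^1$ norm is bounded, \eqref{tame} and \eqref{transport} are linear in the $H^k$ norm. The iterates are therefore bounded in every $H^k$ on the same interval, and the limit is smooth, with time derivatives obtained from \eqref{evol}. For the same reason, the $H^2$ norm of a solution cannot blow up in finite time while its $H^1$ norm is bounded. This proves the continuation statement.

\begin{thebibliography}{99}

\bibitem{Gubser} S.~S.~Gubser, \emph{Breaking an Abelian gauge symmetry near a black hole horizon}, Phys. Rev. D 78 (2008) 065034, arXiv:0801.2977.

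\bibitem{FLMV} T.~Faulkner, H.~Liu, J.~McGreevy and D.~Vegh, \emph{Emergent quantum criticality, Fermi surfaces, and AdS$_2$}, Phys. Rev. D 83 (2011) 125002, arXiv:0907.2694.

\bibitem{Zheng} W.~Zheng, \emph{Exponentially-growing mode instability on Reissner-Nordstr\"om--anti-de-Sitter black holes}, arXiv:2410.04750.

\bibitem{DMPR} O.~J.~C.~Dias, R.~Masachs, O.~Papadoulaki and P.~Rodgers, \emph{Hunting for fermionic instabilities in charged AdS black holes}, arXiv:1910.04181.

\bibitem{WHJ} M.~Wang, C.~Herdeiro and J.~Jing, \emph{Charged Dirac perturbations on Reissner-Nordstr\"om-anti-de Sitter spacetimes: quasinormal modes with Robin boundary conditions}, arXiv:1910.14305.

\bibitem{BC} F.~Belgiorno and S.~L.~Cacciatori, \emph{The Dirac equation in Kerr-Newman-AdS black hole background}, arXiv:0803.2496.

\bibitem{WZ} Y.~Wang and X.~Zhang, \emph{Nonexistence of time-periodic solutions of the Dirac equation in nonextreme Kerr-Newman-AdS spacetime}, arXiv:1608.05249.

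\bibitem{IR1} G.~Idelon-Riton, \emph{Scattering theory for the Dirac equation on the Schwarzschild-anti-de Sitter spacetime}, arXiv:1412.0869.

\bibitem{IR2} G.~Idelon-Riton, \emph{Quasimodes and a lower bound for the local energy decay of the Dirac equation in Schwarzschild-anti-de Sitter spacetime}, arXiv:1610.05542.

\bibitem{KM} C.~Kehle and G.~Moschidis, \emph{Weakly turbulent dynamics on Schwarzschild-AdS black hole spacetimes}, arXiv:2604.12118.

\bibitem{FSY} F.~Finster, J.~Smoller and S.-T.~Yau, \emph{Non-existence of black hole solutions for a spherically symmetric, static Einstein-Dirac-Maxwell system}, Commun. Math. Phys. 205 (1999) 249.

\bibitem{HS1} G.~Holzegel and J.~Smulevici, \emph{Stability of Schwarzschild-AdS for the spherically symmetric Einstein-Klein-Gordon system}, Commun. Math. Phys. 317 (2013) 205, arXiv:1103.3672.

\bibitem{Tresoldi} L.~Tresoldi, \emph{Nonlinear stability of Schwarzschild black holes for the Einstein-massless Dirac system in spherical symmetry}, arXiv:2611.03708.

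\bibitem{Chr} D.~Christodoulou, \emph{The problem of a self-gravitating scalar field}, Commun. Math. Phys. 105 (1986) 337.

\bibitem{CY} P.~M.~Chesler and L.~G.~Yaffe, \emph{Numerical solution of gravitational dynamics in asymptotically anti-de Sitter spacetimes}, JHEP 07 (2014) 086, arXiv:1309.1439.

\bibitem{DR} M.~Dafermos and I.~Rodnianski, \emph{The red-shift effect and radiation decay on black hole spacetimes}, Commun. Pure Appl. Math. 62 (2009) 859.

\bibitem{Burq} N.~Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. 180 (1998) 1.

\bibitem{HS2} G.~Holzegel and J.~Smulevici, \emph{Decay properties of Klein-Gordon fields on Kerr-AdS spacetimes}, Commun. Pure Appl. Math. 66 (2013) 1751, arXiv:1110.6794.

\bibitem{LT} J.~N.~Laia and D.~Tong, \emph{A holographic flat band}, arXiv:1108.1381.

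\bibitem{Toth} G.~Z.~T\'oth, \emph{Weak cosmic censorship, dyonic Kerr-Newman black holes and Dirac fields}, Class. Quant. Grav. 33 (2016) 115012.

\bibitem{HPST} S.~A.~Hartnoll, J.~Polchinski, E.~Silverstein and D.~Tong, \emph{Towards strange metallic holography}, JHEP 04 (2010) 120, arXiv:0912.1061.

\bibitem{HT} S.~A.~Hartnoll and A.~Tavanfar, \emph{Electron stars for holographic metallic criticality}, Phys. Rev. D 83 (2011) 046003, arXiv:1008.2828.

\bibitem{Taylor} M.~E.~Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, Springer, chapter 13, section 3.

\end{thebibliography}

\end{document}
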